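\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{rem}{Remark}

\title[Equilibria from a Gaussian Integral]{Explicit Equilibria For the Aggregation Equation from a Gaussian Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrillo and Huang constructed explicit stationary solutions of the aggregation equation for power-law potentials with one even exponent. We give a short, self-contained proof of their result. The potential of a Gaussian is found by completing a square, and it is the Laplace transform, in the squared radius, of the potential of the required profile. This one calculation covers every dimension and every admissible exponent, inside and outside the support. The radius is then the solution of an eigenvalue problem for an explicit matrix with positive entries.
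\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Large groups of individuals that repel each other at short distances and attract each other at long distances tend to settle into coherent patterns, such as balls, rings and shells~\cite{KSUB,ME}. A standard continuum model for this behavior is the aggregation equation
\[
\rho_t=\nabla\cdot(\rho\nabla K*\rho),\qquad x\in\mathbb{R}^d,
\]
the gradient flow of the interaction energy $\mathcal{E}[\rho]=\int\rho\,(K*\rho)\,dx$ at fixed mass $M_0$. For the power-law potentials
\[
K=K_a-K_b,\qquad K_p(x)=\frac{|x|^p}{p},\qquad K_0(x)=\log|x|,\qquad a>b>-d,
\]
the energy has compactly supported minimizers~\cite{CCP}. Their potential $K*\rho$ is constant on the support and is no smaller elsewhere~\cite{BCLR}. For a density on the ball $B_R=\{|x|<R\}$, we consider these Euler--Lagrange conditions in the form
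\begin{equation}\label{eq:EL}
K*\rho=E\quad\mbox{for }|x|<R,\qquad\quad K*\rho>E\quad\mbox{for }|x|>R.
\end{equation}

Carrillo and Huang~\cite{CH} solved the first condition explicitly when $a$ is an even integer, and in one dimension when $b=2$. Several of their solutions are now known to be global minimizers. For $a=2$ this is due to Caffarelli and V\'azquez~\cite{CV} and to Carrillo and Shu~\cite{CS}, with another proof by Frank and Matzke~\cite{FM}. The case $a=4$ is also treated in~\cite{CS}, and the one-dimensional case by Frank~\cite{Fr}.

The difficulty in the construction is to compute the convolution of $|x|^b$ with powers of $(R^2-|x|^2)_+$. On the line, this is done in~\cite{CH} with inversion formulas for singular integral equations and the Plemelj formulae. In higher dimensions, the starting point there is Riesz's formula for the equilibrium measure of a ball. That formula is proved by inversion in a sphere (see the appendices of~\cite{La,CSW}, and of~\cite{Iso} for a compact version). It covers one profile and $b<2-d$, so the Laplacian then has to be inverted repeatedly and the result continued analytically in $b$. Other derivations use the Fourier transform and Weber--Schafheitlin integrals of Bessel functions~\cite{BIK,Hu,FM}, Mellin transforms~\cite{DKK,CSW}, or transformations of hypergeometric series~\cite{Dy,BFMS}.

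In this paper we replace all of this by one Gaussian integral. The results of~\cite{CH} are presented there as a construction, and we collect them in the following statement. Throughout, $z_+^\gamma$ equals $z^\gamma$ for $z>0$ and zero otherwise, and
\[
s=\frac{b+d}{2},\qquad q=1-\frac b2,\qquad\mbox{so that}\quad s+q=1+\frac d2.
\]

\begin{thm}
Each function $\rho$ below satisfies~\eqref{eq:EL}, and has the prescribed mass $M_0>0$ for one value of the constant $C>0$.

\smallskip\noindent
{\rm (i)} Let $d=1$, $b=2$ and $2<a<3$. Then
\begin{equation}\label{eq:solb2}
\rho(x)=C(R^2-x^2)_+^{\frac{1-a}{2}},\qquad
R^{a-2}=\frac{\sqrt\pi}{2\Gamma(\frac{a+1}{2})\Gamma(2-\frac a2)}.
\end{equation}

\noindent
{\rm (ii)} Let $d\ge1$, $a=2k$ with $k\geq1$ an integer, and $-d<b<\min\{2,4-d\}$. Let $(c_0,\dots,c_{k-1})$ be the positive eigenvector of the positive matrix $\mathbf D$ with entries
\begin{equation}\label{eq:D}
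D_{jl}=\binom{k-1}{j}\frac{\Gamma(k+\frac d2)\,\Gamma(q)}{\Gamma(s)\,\Gamma(q+j)\,\Gamma(q+k-1-j)}\cdot\frac{1}{q+k-1-j+l},
\end{equation}
$0\le j,l\le k-1$. Write its eigenvalue as $R^{b-2k}$, and put $g(z)=\sum_jc_jz^j$. Then
\begin{equation}\label{eq:solk}
\rho(x)=C\sum_{n=0}^{k-1}\frac{(-1)^ng^{(n)}(1)}{\Gamma(n+2-s)}\Big(1-\frac{|x|^2}{R^2}\Big)_+^{n+1-s}.
\end{equation}
This function is positive in $B_R$ if $b\le2-d$. No other nonnegative function $(r^2-|x|^2)_+^{1-s}P(|x|^2)$ of mass $M_0$, with $r>0$ and $P$ a polynomial, has constant potential in $B_r$.

\smallskip\noindent
{\rm (iii)} For $a=2$, the solution in {\rm(ii)} is
\begin{equation}\label{eq:sola2}
\rho(x)=C(R^2-|x|^2)_+^{1-s},\qquad R^{b-2}=\frac{\Gamma(1+\frac d2)}{\Gamma(s)\Gamma(q+1)}.
\end{equation}
For $a=4$, it is $\rho(x)=C(R^2-|x|^2)_+^{1-s}(|x|^2+\theta R^2)$, with
\begin{equation}\label{eq:sola4}
\begin{gathered}
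\theta=1-s+(2-s)\sqrt{\frac{q}{q+2}},\\
R^{b-4}=\frac{\Gamma(2+\frac d2)}{\Gamma(s)\Gamma(q+1)}\Big(\frac1{q+1}+\frac1{\sqrt{q(q+2)}}\Big),
\end{gathered}
\end{equation}
and it is nonnegative if and only if $b\le\bar b:=(2+2d-d^2)/(d+1)$.
\end{thm}

The range in (ii) is $q>0$, $0<s<2$, and it contains the range $b<b_{max}$ considered in~\cite{CH}. As there, the function~\eqref{eq:solk} may change sign when $b>2-d$. The theorem is somewhat stronger than what is proved in~\cite{CH}. The positivity of the matrix, on which the existence of $R$ depends, is only expected there for $k\geq3$, and the inequality in~\eqref{eq:EL} is not proved.

Apart from calculus, the proof uses two textbook facts. The first is \emph{Lerch's theorem}: two functions on $(0,\infty)$ whose Laplace transforms converge absolutely and agree for all $\lambda>0$ are equal almost everywhere~\cite[Ch.~II]{Wi}. The second is \emph{Perron's theorem}: a square matrix with positive entries has an eigenvector with positive entries, unique up to a factor, and its eigenvalue is positive~\cite[Ch.~8]{HJ}.

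The basic identity is proved in Section~\ref{sec:id}. It is applied on the line in Section~\ref{sec:1d}, and to all even $a$ in any dimension in Section~\ref{sec:hd}. We end with some comments and open problems. Two elementary integrals are recorded in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gaussian integrals and the basic integral identity}
\label{sec:id}

Additive constants play no role in~\eqref{eq:EL}, so we work with
\[
\Phi_p[f](x)=\int_{\mathbb{R}^d}\big(K_p(x-y)-K_p(y)\big)f(y)\,dy.
\]
In this way the logarithm needs no separate treatment. If $\rho(x)=Cf(x/R)$, then
\[
(K*\rho)(Rx)-(K*\rho)(0)=CR^{a+d}\big(\Phi_a[f](x)-R^{b-a}\Phi_b[f](x)\big).
\]
Hence~\eqref{eq:EL} is equivalent to the following problem on the unit ball:
\begin{equation}\label{eq:unit}
\Phi_a[f]=R^{b-a}\Phi_b[f]\ \mbox{ for }|x|<1,\qquad
\Phi_a[f]>R^{b-a}\Phi_b[f]\ \mbox{ for }|x|>1.
\end{equation}

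Let $-d<b<2$, that is, $s,q>0$, and define
\[
\chi_\gamma(z)=\frac{z_+^\gamma}{\Gamma(\gamma+1)},\qquad
w(\tau)=\frac{\pi^{d/2}}{2\Gamma(q)}\,\tau^{q-2}(1-\tau)^{s-1}.
\]
We claim that for $\gamma\ge0$, $\gamma>s-1$ and $|x|\neq1$,
\begin{equation}\label{eq:basic}
\Phi_b\big[\chi_{\gamma-s}(1-|\cdot|^2)\big](x)
=\int_0^1\big[\chi_\gamma(1)-\chi_\gamma(1-\tau|x|^2)\big]\,w(\tau)\,d\tau.
\end{equation}
Both sides are continuous off the unit sphere. On the left, the density is integrable, compactly supported and locally bounded off the sphere. On the right, the bracket lies between zero and a constant times $\tau|x|^2$, and $\tau w(\tau)$ is integrable.

To prove~\eqref{eq:basic}, we first find the potential of a Gaussian. Integrating $\Gamma(q)v^{-q}=\int_0^\infty t^{q-1}e^{-tv}dt$ in $v$ from $|\eta|^2$ to $|\xi|^2$ gives
\begin{equation}\label{eq:mix}
K_b(\xi)-K_b(\eta)=\frac1{2\Gamma(q)}\int_0^\infty t^{q-2}\big(e^{-t|\eta|^2}-e^{-t|\xi|^2}\big)\,dt.
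\end{equation}
Take $\xi=x-y$, $\eta=y$, and integrate against $e^{-\lambda|y|^2}dy$ with $\lambda>0$. Fubini's theorem applies, because the integrand in~\eqref{eq:mix} does not change sign with $t$ and
\begin{equation}\label{eq:abs}
\int_{\mathbb{R}^d}|K_b(x-y)-K_b(y)|\,e^{-\lambda|y|^2}dy<\infty.
\end{equation}
With $\tau=t/(t+\lambda)$ we have $t|x-y|^2+\lambda|y|^2=(t+\lambda)|y-\tau x|^2+\lambda\tau|x|^2$. Therefore
\begin{align}
\Phi_b\big[e^{-\lambda|\cdot|^2}\big](x)
&=\frac{\pi^{d/2}}{2\Gamma(q)}\int_0^\infty\frac{t^{q-2}}{(t+\lambda)^{d/2}}\big(1-e^{-\lambda\tau|x|^2}\big)\,dt\nonumber\\
&=\lambda^{-s}\int_0^1\big(1-e^{-\lambda\tau|x|^2}\big)\,w(\tau)\,d\tau,\label{eq:gauss}
\end{align}
where the second line is the substitution $t=\lambda\tau/(1-\tau)$.

Next we read~\eqref{eq:gauss} as an equality of Laplace transforms. By the definition of the Gamma function,
\begin{equation}\label{eq:lap}
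\int_0^\infty e^{-\lambda u}\chi_\alpha(u-z)\,du=\lambda^{-\alpha-1}e^{-\lambda z},\qquad\alpha>-1,\ z\ge0.
\end{equation}
Fix $x$, and replace the squared radius $1$ by $u>0$ on the two sides of~\eqref{eq:basic}:
\begin{align*}
F(u)&=\Phi_b\big[\chi_{\gamma-s}(u-|\cdot|^2)\big](x),\\
G(u)&=\int_0^1\big[\chi_\gamma(u)-\chi_\gamma(u-\tau|x|^2)\big]\,w(\tau)\,d\tau.
\end{align*}
By~\eqref{eq:lap}, the Laplace transforms of $F$ and $G$ are the two ends of~\eqref{eq:gauss}, each multiplied by $\lambda^{s-\gamma-1}$. The integrals can be interchanged by~\eqref{eq:abs} for $F$, and by positivity for $G$. So $F=G$ almost everywhere by Lerch's theorem. By scaling, $u^{-\gamma}F(u)$ and $u^{-\gamma}G(u)$ are the two sides of~\eqref{eq:basic} at the point $x/\sqrt u$. They are thus continuous at $u=1$ when $|x|\neq1$, and $F(1)=G(1)$. This proves~\eqref{eq:basic}.

\begin{rem}
The identity~\eqref{eq:basic} itself is not new. It is an Euler integral for the hypergeometric functions in~\cite{BIK,Hu,FM}, and an instance of the factorization of radial Riesz potentials into two Abel integrals~\cite{Ru}. The representation~\eqref{eq:mix} is classical, see for instance~\cite{Sc}. The idea of trading a sharp cutoff for an exponential goes back to Dirichlet's discontinuous factor for the attraction of ellipsoids~\cite{Di}. The simplification here is that the transform never has to be inverted, since both sides of~\eqref{eq:gauss} are already superpositions of~\eqref{eq:lap}.
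\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Exact steady states on the line}
\label{sec:1d}

The two one-dimensional families of~\cite{CH} are the cases $\gamma=0$ and $\gamma=1$ of~\eqref{eq:basic}.

\subsection{The case $b=2$, $2<a<3$}
Let $\rho(x)=C(R^2-x^2)_+^{(1-a)/2}$ have mass $M_0$. The function $K*\rho$ is even and of class $C^2$, with
\[
(K*\rho)''=(a-1)\,|\cdot|^{a-2}*\rho-M_0.
\]
Apply~\eqref{eq:basic} with $\gamma=0$ and with $a-2\in(0,1)$ in place of $b$, so that $s=(a-1)/2<1$. The bracket is the indicator function of $\{\tau x^2\ge1\}$. After scaling, this shows that $(K*\rho)''$ equals its value at the origin for $|x|<R$, and exceeds it for $|x|>R$. Hence~\eqref{eq:EL} holds exactly when $(K*\rho)''(0)=0$. By~\eqref{eq:ball}, this condition reads
\[
(a-1)\,B\Big(\frac{a-1}2,\frac{3-a}2\Big)=R^{2-a}B\Big(\frac12,\frac{3-a}2\Big),
\]
which is the radius in~\eqref{eq:solb2}. Part (i) is proved. The same formula gives $\int|y|^a\rho=M_0R^2/2$ and $\int y^2\rho=M_0R^2/(4-a)$, so that
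\[
E=(K*\rho)(0)=\frac{2-a}{a(4-a)}M_0R^2.
\]
For $a\ge3$, no nonnegative density on $(-R,R)$ has constant potential there. Indeed, $(K*\rho)''''$ is then a positive multiple of $\rho$ if $a=3$, and of $|\cdot|^{a-4}*\rho$ if $a>3$.

\subsection{The case $a=2$, $-1<b<2$}
The calculation is the same in every dimension, so we keep $d$ general, with $q>0$ and $0<s<2$. By~\eqref{eq:ball}, the profile $f=\chi_{1-s}(1-|\cdot|^2)$ has mass $\pi^{d/2}/\Gamma(q+1)$. Expanding the square in $\Phi_2$, and using~\eqref{eq:basic} with $\gamma=1$, we get
\begin{align*}
\Phi_2[f](x)&=\frac{\pi^{d/2}}{2\Gamma(q+1)}|x|^2,\\
\Phi_b[f](x)&=\int_0^1\min\{1,\tau|x|^2\}\,w(\tau)\,d\tau\le\frac{\pi^{d/2}\,\Gamma(s)}{2\Gamma(1+\frac d2)}|x|^2.
\end{align*}
The inequality is an equality for $|x|<1$ and is strict for $|x|>1$. Thus~\eqref{eq:unit} holds with the radius in~\eqref{eq:sola2}.

\subsection{Selection by the energy}
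In~\cite{CH}, these two solutions on the line are compared with particular competitors. The first is compared numerically with two Dirac masses. The second is compared with the steady states that contain the additional term $(R^2-x^2)_+^{-s}$. These comparisons are not part of the theorem, but both follow from~\eqref{eq:EL} and~\eqref{eq:mix} by the usual convexity argument~\cite{Lo,CS,Fr}.

Let $d=1$, and let $\mu\neq\rho$ be a compactly supported positive measure with mass $M_0$, center of mass zero and finite energy. With $\nu=\mu-\rho$,
\[
\mathcal{E}[\mu]-\mathcal{E}[\rho]=2\int(K*\rho-E)\,d\mu+\iint K(x-y)\,d\nu(x)\,d\nu(y).
\]
Either $K$ is continuous or $\rho$ is bounded, so $K*\rho$ is continuous, and the first term is nonnegative by~\eqref{eq:EL}. The quadratic part of $K$ drops out of the second term, because $\nu$ has zero mass and zero first moment. If $a=2$, then by~\eqref{eq:mix} with $|\eta|=1$ what remains is
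\[
-\iint K_b(x-y)\,d\nu\,d\nu=\frac1{2\Gamma(q)}\int_0^\infty t^{q-2}\iint e^{-t(x-y)^2}d\nu\,d\nu\,dt.
\]
This is positive, since a Gaussian has a positive Fourier transform. If $b=2$, put $N(x)=\nu((-\infty,x])$, a bounded function with compact support and zero integral. Integration by parts gives
\[
\iint K_a(x-y)\,d\nu\,d\nu=-(a-1)(a-2)\iint K_{a-2}(x-y)N(x)N(y)\,dx\,dy,
\]
which is positive for the same reason. So $\mathcal{E}[\mu]>\mathcal{E}[\rho]$ in both cases, as was shown in~\cite{Fr}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Exact solutions in general dimensions}
\label{sec:hd}

Let $a=2k$, $q>0$ and $0<s<2$. To each polynomial $g(z)=\sum_jc_jz^j$ we assign a profile $f_g$ by the linear rule
\begin{equation}\label{eq:rule}
g(z)=\frac{(1-z)^n}{n!}\quad\longmapsto\quad f_g(x)=\chi_{n+1-s}(1-|x|^2),\qquad n=0,1,2,\dots
\end{equation}
Every function $(1-|x|^2)_+^{1-s}P(|x|^2)$ with $P$ a polynomial arises from exactly one $g$. By Taylor's formula at $z=1$, the function~\eqref{eq:solk} is $Cf_g(x/R)$. We use the $c_j$ as unknowns because the repulsion is diagonal in them. The construction has three steps.

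\smallskip\noindent
\emph{Step a) The repulsion.} For every polynomial $g$ and $|x|\ne1$,
\begin{equation}\label{eq:rep0}
\Phi_b[f_g](x)=\int_0^1\bigg(\int_0^{\min\{1,\tau|x|^2\}}g(z)\,dz\bigg)w(\tau)\,d\tau,
\end{equation}
because on the basis~\eqref{eq:rule} this is~\eqref{eq:basic} with $\gamma=n+1$. For $|x|<1$ the minimum is $\tau|x|^2$, and the Beta integral gives
\begin{equation}\label{eq:rep}
\Phi_b[f_g]=\sum_j\frac{\Gamma(s)\Gamma(q+j)}{\Gamma(q)}\,c_j\,e_j,\qquad
e_j(x):=\frac{\pi^{d/2}\,|x|^{2j+2}}{(2j+2)\,\Gamma(j+1+\frac d2)}.
\end{equation}
If $|x|>1$ and $g$ has positive coefficients, then $\Phi_b[f_g](x)$ is strictly smaller than this sum, since the minimum in~\eqref{eq:rep0} cuts off part of a positive integral.

\smallskip\noindent
\emph{Step b) The attraction.} The moments $m_i=\int|y|^{2i}f_g(y)\,dy$ are
\begin{equation}\label{eq:mom}
m_i=\frac{\pi^{d/2}\,\Gamma(i+\frac d2)}{\Gamma(\frac d2)\Gamma(q+i)}\int_0^1z^{q+i-1}g(z)\,dz
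=\frac{\pi^{d/2}\,\Gamma(i+\frac d2)}{\Gamma(\frac d2)\Gamma(q+i)}\sum_l\frac{c_l}{q+i+l}.
\end{equation}
Again it is enough to check the first equality on the basis~\eqref{eq:rule}. There, by~\eqref{eq:ball} and the Beta integral, both sides equal
\[
\frac{\pi^{d/2}\,\Gamma(i+\frac d2)}{\Gamma(\frac d2)\,\Gamma(q+i+n+1)}.
\]
Insert~\eqref{eq:mom} in the expansion~\eqref{eq:poly}, with $n=j+1$ and $i=k-1-j$. Since $\frac1{2k}\binom{k}{j+1}=\frac1{2j+2}\binom{k-1}{j}$, we obtain on all of $\mathbb{R}^d$
\begin{equation}\label{eq:att}
\Phi_{2k}[f_g]=\sum_{j=0}^{k-1}\binom{k-1}{j}\frac{\Gamma(k+\frac d2)}{\Gamma(q+k-1-j)}\bigg(\sum_l\frac{c_l}{q+k-1-j+l}\bigg)e_j.
\end{equation}

\smallskip\noindent
\emph{Step c) The balance.} Compare the coefficients of $e_j$ in~\eqref{eq:rep} and~\eqref{eq:att}. The equality in~\eqref{eq:unit} holds for $f=f_g$ if and only if $c_j=0$ for $j\ge k$ and
\[
\mathbf D\vec c=R^{b-2k}\,\vec c,\qquad\vec c=[c_0,\dots,c_{k-1}]^T,
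\]
with $\mathbf D$ given by~\eqref{eq:D}. All entries of $\mathbf D$ are positive, so Perron's theorem provides a solution with $R>0$ and $c_0,\dots,c_{k-1}>0$. The inequality in~\eqref{eq:unit} then holds by the last sentence of Step a). The mass $m_0$ is positive by~\eqref{eq:mom}, so it can be normalized. Thus~\eqref{eq:solk} satisfies~\eqref{eq:EL}.

\smallskip
Conversely, suppose that $f_g$ is nonnegative, is not zero, and satisfies the equality in~\eqref{eq:unit} for some $R>0$. The same comparison shows that each $c_j$ with $j<k$ is a positive multiple of the moment $m_{k-1-j}>0$. So $\vec c$ is the Perron eigenvector, which proves the uniqueness. As for the sign, in the unit ball we have $f_g(x)=g(|x|^2)$ if $s=1$, and
\[
f_g(x)=\frac1{\Gamma(1-s)}\int_{|x|^2}^1(z-|x|^2)^{-s}g(z)\,dz\qquad\mbox{if }s<1.
\]
On the basis~\eqref{eq:rule}, the last formula is the Beta integral. Hence the solution is positive for $s\le1$, that is, for $b\le2-d$. Part (ii) is proved.

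It remains to read off the first two cases. For $k=1$, the only entry of $\mathbf D$ is the number $R^{b-2}$ in~\eqref{eq:sola2}. For $k=2$,
\[
\mathbf D=\frac{\Gamma(2+\frac d2)}{\Gamma(s)\Gamma(q+1)}
\begin{pmatrix}\frac1{q+1}&\frac1{q+2}\\[3pt]\frac1q&\frac1{q+1}\end{pmatrix},\qquad
\vec c=\begin{pmatrix}\sqrt{q/(q+2)}\\[3pt]1\end{pmatrix},
\]
and the eigenvalue is the one in~\eqref{eq:sola4}. Since $g(z)=(c_0+1)-(1-z)$, the rule~\eqref{eq:rule} gives
\[
f_g(x)=\frac{(1-|x|^2)_+^{1-s}}{\Gamma(3-s)}\big(|x|^2+\theta\big),\qquad\theta=(2-s)(c_0+1)-1.
\]
This is nonnegative exactly when $\theta\ge0$. If $s\le1$, then $\theta>0$ and $b\le2-d<\bar b$. If $1<s<2$, then $\theta$ has the sign of
\[
q(2-s)^2-(q+2)(s-1)^2=\frac d2-(d+1)(s-1)=\frac{d+1}2\,(\bar b-b).
\]
This proves (iii) and completes the proof of the theorem.

\begin{rem}
The eigenvalue problem in~\cite{CH} is written for the moments $\vec m=[m_0,\dots,m_{k-1}]^T$. By~\eqref{eq:mom}, $\vec m=\mathbf H\vec c$ for a matrix $\mathbf H$ with positive entries. Step c) says that $R^{b-2k}\vec c=\mathbf J\vec m$, where $\mathbf J$ is antidiagonal with positive antidiagonal entries. Our matrix is $\mathbf{JH}$ and theirs is $\mathbf{HJ}$. So their matrix has positive entries for every $k$, as they expected.
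\end{rem}

\begin{rem}
When $s<1$, one may add the integrable term $A_0\chi_{-s}(1-|x|^2)$ to $f_g$. In higher dimensions it is excluded in~\cite{CH} by appealing to the regularity theory of obstacle problems. Here it can be excluded directly. If the sum $f$ satisfies the equality in~\eqref{eq:unit}, this determines the polynomial $\Phi_{2k}[f]$. Then~\eqref{eq:rep0} and~\eqref{eq:basic} with $\gamma=0$ give, for $|x|>1$,
\[
R^{2k-b}\Phi_{2k}[f](x)-\Phi_b[f](x)=\int_{|x|^{-2}}^1\bigg(\int_1^{\tau|x|^2}g(z)\,dz-A_0\bigg)w(\tau)\,d\tau.
\]
If $A_0>0$, this is negative just outside the ball, contrary to~\eqref{eq:unit}. If $A_0<0$, then $f$ is negative just inside.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further discussion and open problems}

The only analytic step in the proof is~\eqref{eq:basic}, and all the integrals in it are real and absolutely convergent. For this reason the line and higher dimensions, the logarithmic kernel, and the ranges on both sides of the Newtonian exponent $b=2-d$ are handled together. No principal values, analytic continuation, or Bessel and hypergeometric functions are needed. The inequality outside the support, which takes most of the work in~\cite{FM}, reduces for these solutions to $\min\{1,v\}\le v$. The boundary behavior can also be read off: since $g(1)>0$, each solution~\eqref{eq:solk} is asymptotic to a positive multiple of $(R-|x|)^{1-s}$.

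By~\eqref{eq:rep}, the profile $f_g$ with $g(z)=z^j$ balances an external field proportional to $|x|^{2j+2}$. For $b\le2-d$, these are the equilibrium densities obtained in hypergeometric form in~\cite{BFMS}. The solutions of Carrillo and Huang are combinations of them with positive weights.

Two questions are not settled here. For $a\ge6$ and $b>2-d$, we have not determined when~\eqref{eq:solk} is nonnegative; the numerical experiments in~\cite{CH} indicate that it becomes negative near the origin as $b$ increases. Also, the convexity of the energy is known only for $a\le4$. So for $a\ge6$ the conditions~\eqref{eq:EL} do not by themselves show that the nonnegative solutions are global minimizers, a question also noted in~\cite{Sh}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Special integrals}

The Beta integral is $B(\alpha,\beta)=\int_0^1t^{\alpha-1}(1-t)^{\beta-1}dt=\Gamma(\alpha)\Gamma(\beta)/\Gamma(\alpha+\beta)$ for $\alpha,\beta>0$. In polar coordinates it gives, for $\alpha>-d$ and $\beta>-1$,
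\begin{equation}\label{eq:ball}
\int_{B_R}|y|^\alpha(R^2-|y|^2)^\beta dy=\frac{\pi^{d/2}}{\Gamma(\frac d2)}\,B\Big(\frac{\alpha+d}2,\beta+1\Big)R^{\alpha+2\beta+d}.
\end{equation}

If $f$ is radial, integrable and compactly supported, with moments $m_i=\int|y|^{2i}f(y)\,dy$, then
\begin{equation}\label{eq:poly}
\int_{\mathbb{R}^d}|x-y|^{2k}f(y)\,dy=\sum_{n+i=k}\binom kn\frac{\Gamma(k+\frac d2)\,\Gamma(\frac d2)}{\Gamma(n+\frac d2)\,\Gamma(i+\frac d2)}\,m_i\,|x|^{2n}.
\end{equation}
Indeed, the left side is a radial polynomial, hence a polynomial in $|x|^2$ of degree at most $k$. Iterating $\Delta|x|^{2l}=4l(l-1+\frac d2)|x|^{2l-2}$ gives
\[
\Delta^n|x|^{2l}=\frac{4^n\,l!\,\Gamma(l+\frac d2)}{(l-n)!\,\Gamma(l-n+\frac d2)}\,|x|^{2l-2n},\qquad n\le l.
\]
The coefficient of $|x|^{2n}$ is found by applying $\Delta^n$ at $x=0$, using this formula with $l=k$ under the integral and with $l=n$ for the monomial.

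\begin{thebibliography}{99}

\bibitem{BCLR} D.~Balagu\'e, J.~A. Carrillo, T.~Laurent and G.~Raoul, Dimensionality of local minimizers of the interaction energy, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 1055--1088.

\bibitem{BIK} P.~Biler, C.~Imbert and G.~Karch, The nonlocal porous medium equation: Barenblatt profiles and other weak solutions, \emph{Arch. Ration. Mech. Anal.} 215 (2015), 497--529.

\bibitem{BFMS} S.-S. Byun, P.~J. Forrester, S.~N. Majumdar and G.~Schehr, Equilibrium measures for higher dimensional rotationally symmetric Riesz gases, arXiv:2602.03047.

\bibitem{CV} L.~A. Caffarelli and J.~L. V\'azquez, Asymptotic behaviour of a porous medium equation with fractional diffusion, \emph{Discrete Contin. Dyn. Syst.} 29 (2011), 1393--1404.

\bibitem{CCP} J.~A. Ca\~nizo, J.~A. Carrillo and F.~S. Patacchini, Existence of compactly supported global minimisers for the interaction energy, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 1197--1217.

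\bibitem{CH} J.~A. Carrillo and Y.~Huang, Explicit equilibrium solutions for the aggregation equation with power-law potentials, \emph{Kinet. Relat. Models} 10 (2017), 171--192; arXiv:1602.06615.

\bibitem{CS} J.~A. Carrillo and R.~Shu, From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials, arXiv:2107.05079.

\bibitem{CSW} D.~Chafa\"i, E.~B. Saff and R.~S. Womersley, On the solution of a Riesz equilibrium problem and integral identities for special functions, \emph{J. Math. Anal. Appl.} 515 (2022), 126367; updated version with an additional appendix, arXiv:2108.00534.

\bibitem{Di} P.~G. Lejeune Dirichlet, Sur une nouvelle m\'ethode pour la d\'etermination des int\'egrales multiples, \emph{J. Math. Pures Appl.} 4 (1839), 164--168.

\bibitem{Dy} B.~Dyda, Fractional calculus for power functions, arXiv:1103.3387.

\bibitem{DKK} B.~Dyda, A.~Kuznetsov and M.~Kwa\'snicki, Fractional Laplace operator and Meijer G-function, \emph{Constr. Approx.} 45 (2017), 427--448.

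\bibitem{Fr} R.~L. Frank, Minimizers for a one-dimensional interaction energy, arXiv:2109.08929.

\bibitem{FM} R.~L. Frank and R.~W. Matzke, Minimizers for an aggregation model with attractive-repulsive interaction, arXiv:2307.13769.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{Hu} Y.~Huang, Explicit Barenblatt profiles for fractional porous medium equations, \emph{Bull. Lond. Math. Soc.} 46 (2014), 857--869.

\bibitem{KSUB} T.~Kolokolnikov, H.~Sun, D.~Uminsky and A.~L. Bertozzi, Stability of ring patterns arising from two-dimensional particle interactions, \emph{Phys. Rev. E} 84 (2011), 015203.

\bibitem{La} N.~S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{Lo} O.~Lopes, Uniqueness and radial symmetry of minimizers for a nonlocal variational problem, \emph{Commun. Pure Appl. Anal.} 18 (2019), 2265--2282.

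\bibitem{ME} A.~Mogilner and L.~Edelstein-Keshet, A non-local model for a swarm, \emph{J. Math. Biol.} 38 (1999), 534--570.

\bibitem{Ru} B.~Rubin, \emph{Fractional Integrals and Potentials}, Longman, 1996.

\bibitem{Sc} I.~J. Schoenberg, Metric spaces and positive definite functions, \emph{Trans. Amer. Math. Soc.} 44 (1938), 522--536.

\bibitem{Sh} R.~Shu, A family of explicit minimizers for interaction energies, arXiv:2501.14666.

\bibitem{Wi} D.~V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\bibitem{Iso} \emph{The sharp quantitative fractional isocapacitary inequality}, preprint, arXiv:2612.16692.

\end{thebibliography}

\end{document}
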